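\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[2]{\par\bigskip\noindent\textbf{#1\quad #2}\par\nopagebreak\medskip}
\newcommand{\sub}[2]{\par\medskip\noindent\textbf{#1}\quad\textit{#2}\par\nopagebreak\smallskip}
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent\textbf{Proof.}\ }{\hfill$\Box$\par\medskip}

\title{\bf Lagrangian ideals and infinitely many stably equivalent local algebras}
\author{Claude}
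\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field which is not algebraic over a finite field. We construct infinitely many local symmetric $k$-algebras of dimension $40$ such that any two are stably equivalent of Morita type and no two are derived equivalent. Over every field, we show that a stable equivalence of Morita type between local symmetric algebras can change the number of generators by an arbitrary amount.
\end{abstract}

\section{Introduction}

How much of a self-injective algebra can be recovered from its stable module category? Rickard \cite{R2} showed that a derived equivalence between self-injective algebras gives a stable equivalence induced by bimodules. Following Brou\'e \cite{Br}, such stable equivalences are said to be of Morita type. Conversely, stably equivalent representation-finite self-injective algebras over an algebraically closed field are derived equivalent, by a theorem of Asashiba \cite{As}. The converse fails in general: the standard example is the principal $2$-block of the Suzuki group $Sz(8)$ together with its Brauer correspondent \cite{Br}.

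Two questions measure the gap between the two kinds of equivalence.

\begin{itemize}
\item[(Q1)] If two local symmetric algebras are stably equivalent of Morita type, are they isomorphic?
\item[(Q2)] If algebras of one fixed dimension are all stably equivalent of Morita type, do they fall into finitely many derived equivalence classes?
\end{itemize}

For local algebras, being derived equivalent is the same as being isomorphic. Linckelmann \cite{Li} answered (Q1) affirmatively for group algebras of $p$-groups. Dugas \cite{Du} constructed stable equivalences of local symmetric algebras which do not come from derived equivalences, but these go from an algebra to itself. Liu and Xi \cite{LX} produced many stable equivalences by transporting a given one to endomorphism algebras of generators. These algebras are not self-injective unless the generator is projective. The mirror image of (Q2) was asked by Holm and settled by Chen, Pan and Xi \cite{CPX}: infinitely many algebras of the same dimension can be derived equivalent without any two being stably equivalent of Morita type. We know of no earlier answer to (Q1) or (Q2).

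We answer both questions in the negative. Our construction resembles, and in its general form draws on, an idea of Wakamatsu \cite{Wk} and Wei \cite{We}; see also \cite{CW}. A Wakamatsu-tilting bimodule ${}_ST_R$ gives factorizations $DR\simeq DT\otimes_ST$ and $DS\simeq T\otimes_RDT$, which differ by an exchange of the two factors. When $T$ is good in the sense of \cite{We}, a pushout construction turns this exchange into a stable equivalence between the trivial extensions, and between the repetitive algebras, of $R$ and $S$.

Here we exchange the factors $U$ and $DR$, where $U$ is a free $R$-bimodule. We enlarge a symmetric algebra $E$, which is an extension of $R$ by $DR$, once by $U\otimes_RDR$ and once by $DR\otimes_RU$. A pushout again gives a stable equivalence between the two results. What is new is that the extension $E$ need not split. If $R$ is self-injective, the exchange can be repeated indefinitely, and each step twists the added part by the Nakayama automorphism of $R$. For a suitable non-split $E$, no isomorphism undoes this twist.

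\begin{stm}{Main Theorem}
Let $k$ be a field and $q\in k\setminus\{0,1,-1\}$. There are local symmetric $k$-algebras $A_\lambda$, $\lambda\in k^\times$, of dimension $40$ with the following properties.

$(1)$ $A_\lambda$ and $A_{q^2\lambda}$ are stably equivalent of Morita type.

$(2)$ If $A_\lambda$ and $A_\mu$ are derived equivalent, then $\lambda^3=\mu^3$.

\noindent In particular, if $q$ is not a root of unity, then the algebras $A_{q^{2i}}$, $i\in\mathbb{Z}$, are all stably equivalent of Morita type, and no two of them are derived equivalent.
\end{stm}

Thus (Q2) has a negative answer, already for local symmetric algebras, over every field which is not algebraic over a finite field. Over a finite field it trivially has a positive answer. Over an infinite algebraic extension of a finite field, the theorem gives arbitrarily large finite families in dimension $40$, and we do not know whether an infinite family exists.

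The next result answers (Q1) over all fields. By the number of generators of a local algebra $A$ we mean $\dim(\rad A/\rad^2A)$.

\begin{stm}{Proposition}
Let $k$ be any field and $\ell\ge 2$. There is a local symmetric $k$-algebra with $4$ generators which is stably equivalent of Morita type to a local symmetric $k$-algebra with $\ell+2$ generators.
\end{stm}

Section 2 contains the facts on symmetric algebras that we need and a criterion for stable equivalence. In Section 3 we define the two enlargements of $E$. The main theorem and the proposition are proved in Section 4, and Section 5 relates the construction to known equivalences. Besides \cite{Wk,We}, we draw on two earlier ideas. The formulas in 4.1 were found by deforming the kernel of a multiplication map $A\otimes_RA\to A$, which is the bimodule behind the twists of Dugas \cite{Du}. The use of a quantum parameter of infinite order to obtain infinite orbits goes back to Schulz and Liu--Schulz \cite{Sc,LS}, and also underlies the example in \cite{CPX}.

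\medskip
\noindent\textbf{Conventions}\quad Algebras and modules are finite dimensional over a field $k$, and all maps and equivalences are $k$-linear. We write $\otimes=\otimes_k$ and $D=\Hom_k(-,k)$. An algebra $A$ is called local if $A/\rad A=k$. In that case $\eps:A\to k$ is the quotient map and $k$ also denotes the simple module. The bimodule structure of $DA$ is $(a\varphi b)(z)=\varphi(bza)$. Homomorphisms modulo those factoring through a projective module are denoted by $\sHom$ and $\sEnd$.

\section{Symmetric algebras and stable equivalences}

\head{2.1}{Local symmetric algebras}

\sub{2.1.1}{Symmetrizing forms}

An algebra $E$ is \emph{symmetric} if it has a linear form $t$ such that $(e,e')\mapsto t(ee')$ is symmetric and non-degenerate. Such an algebra is self-injective. For an ideal $I$ put $I^\perp=\{e\in E\mid t(eI)=0\}$. This is both the left and the right annihilator of $I$, and its dimension is $\dim E/I$.

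If $E$ is local, we denote by $s$ the element with $t(se)=\eps(e)$ for all $e\in E$. Then
\[ t(s)=1,\qquad es=se=\eps(e)s. \]

\sub{2.1.2}{Derived equivalences}

The following fact is well known.

\begin{stm}{Lemma}
Derived equivalent local algebras are isomorphic.
\end{stm}

\begin{pf}
Let $A$ and $B$ be two such algebras. By Rickard's theorem \cite{R1}, $B$ is the endomorphism algebra, in the homotopy category, of a bounded complex $P$ of free $A$-modules with $\Hom(P,P[i])=0$ for $i\neq0$. We may assume that the differentials of $P$ are radical maps. Let $a\le b$ be the lowest and highest degrees in which $P$ is non-zero. A non-radical map $P^a\to P^b$ defines a chain map $P\to P[b-a]$ which is not null-homotopic. Hence $a=b$, and $B$ is a matrix algebra over $A$. As $B$ is local, $B\simeq A$.
\end{pf}

\head{2.2}{Stable equivalences of Morita type}

Algebras $A$ and $B$ are \emph{stably equivalent of Morita type} if there are bimodules ${}_AX_B$ and ${}_BX'_A$, projective on each side, such that
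\[ X\otimes_BX'\simeq A\oplus Q,\qquad X'\otimes_AX\simeq B\oplus Q' \]
as bimodules, where $Q$ and $Q'$ are projective bimodules. This is an equivalence relation.

The following criterion is in the spirit of Carlson's characterization of endotrivial modules by their stable endomorphisms \cite{Ca}.

\begin{stm}{Lemma}
Let $A$ and $B$ be local symmetric algebras of dimension $\delta$. Let ${}_AX_B$ be a bimodule which is free of rank $\rho$ on each side, where $\rho^2\equiv1\pmod\delta$. Assume that
\[ \dim\sEnd_B(k\otimes_AX)=1=\dim\sEnd_A(X\otimes_Bk). \]
Then $X$ and $DX$ define a stable equivalence of Morita type between $A$ and $B$.
\end{stm}

\begin{pf}
The bimodule $DX$ is free of rank $\rho$ on each side. Since $B$ is symmetric, $DX\simeq\Hom_B(X,B)$, and so $X\otimes_BDX\simeq\End_B(X)$. The left action of $A$ on $X$ gives an exact sequence of bimodules
\begin{equation}\label{unit}
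0\to A\to X\otimes_BDX\to Q\to0 .
\end{equation}
It splits as a sequence of left modules, because $A$ is self-injective. Hence $Q$ is free as a left module. Put $Y=k\otimes_AX$. Applying $k\otimes_A-$, we get an exact sequence of right $A$-modules
\[ 0\to k\stackrel{\eta}{\longrightarrow}Z\to k\otimes_AQ\to0,\qquad Z=Y\otimes_BDX\simeq\Hom_B(X,Y). \]
Here $\dim Z=\rho^2$, and $\eta$ is the unit of the adjoint pair $(-\otimes_AX,\Hom_B(X,-))$. Both functors preserve projective modules, so the adjunction passes to the stable categories. Thus $\sHom_A(k,Z)\simeq\sEnd_B(Y)$ is one-dimensional and is spanned by $\eta$.

Write $Z=Z_0\oplus F$, where $F$ is free and $Z_0$ has no non-zero free summand. No non-zero map $k\to Z_0$ factors through a projective module. Otherwise it would extend to the injective envelope $A$ of $k$ and give a split monomorphism $A\to Z_0$. Hence $Z_0$ has a one-dimensional socle and is isomorphic to a proper submodule of $A$. Since $\dim Z_0\equiv\rho^2\equiv1\pmod\delta$, we obtain $Z_0\simeq k$.

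The component of $\eta$ in $Z_0$ is non-zero, so $k\otimes_AQ\simeq F$. Let $f$ be the rank of $F$. By Nakayama's lemma, $Q$ is generated as a bimodule by $f$ elements. On the other hand $\dim Q=\delta\dim F=f\delta^2$. So $Q$ is a free bimodule and (\ref{unit}) splits.

The same argument, applied to $X$ as a $B^{\rm op}$-$A^{\rm op}$-bimodule, shows that $DX\otimes_AX$ is the direct sum of $B$ and a free bimodule.
\end{pf}

\section{Lagrangian ideals and exchanged algebras}

\head{3.1}{Lagrangian ideals}

Let $E$ be a local symmetric algebra with form $t$. We call an ideal $J$ of $E$ \emph{Lagrangian} if $J=J^\perp$. Put $R=E/J$ and $\rr=\rad R$. By 2.1.1 we have $J^2=0$ and $s\in J$. So $J$ is an $R$-bimodule, and the pairing
\[ J\times R\to k,\qquad (j,r)\mapsto t(jr)=t(rj) \]
identifies it with $DR$. The basic example is the ideal $DR$ of the trivial extension $R\ltimes DR$, with $t(r,\varphi)=\varphi(1)$.

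\begin{stm}{Definition}
An \textbf{exchange datum} consists of

$(1)$ a local symmetric algebra $(E,t)$, a Lagrangian ideal $J$ and an element $c\in\rad E$;

$(2)$ a non-zero associative algebra $N$, without identity, such that $N^3=0$;

$(3)$ a non-degenerate symmetric bilinear form $\beta$ on $N$ with $\beta(nn',n'')=\beta(n,n'n'')$.
\end{stm}

We fix such a datum, and write $d=\dim R=\dim J$ and $p=\dim N$.

\head{3.2}{The algebras $A$ and $B$}

\sub{3.2.1}{The definition}

Let $U=R\otimes N\otimes R$ and consider the two $R$-bimodules
\[ M=U\otimes_RJ=R\otimes N\otimes J,\qquad M'=J\otimes_RU=J\otimes N\otimes R . \]
We regard them as $E$-bimodules annihilated by $J$ on both sides. We write $[r,n,j]$ for $r\otimes n\otimes j\in M$ and $\{j,n,r\}$ for $j\otimes n\otimes r\in M'$. In these symbols an element $r\in E$ stands for its class in $R$.

Put $A=E\oplus M$ and $B=E\oplus M'$. Products with a factor in $E$ are given by the multiplication of $E$ and the bimodule structures. The remaining products are
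\begin{align}
[r,n,j]\,[r',n',j']&=\beta(n,n')\,t(jr')\,rj'+t(jr'c)\,[rc,nn',cj'],\label{mA}\\
\{j,n,r\}\{j',n',r'\}&=-\beta(n,n')\,t(rj')\,jr'+t(rj'c)\,\{jc,nn',cr'\}.\label{mB}
\end{align}
In each formula the first term lies in $J$. Both depend only on the class of $c$ in $\rr$. When necessary we write $A(c,\beta)$ and $B(c,\beta)$.

\begin{stm}{Proposition}
$A$ and $B$ are local symmetric algebras of dimension $2d+pd^2$.
\end{stm}

\begin{pf}
Formula (\ref{mA}) defines a homomorphism of $E$-bimodules $M\otimes_EM\to A$. So associativity only has to be checked on three elements $[r,n,j]$, $[r',n',j']$, $[r'',n'',j'']$. Since $JM=MJ=0$ and $N^3=0$, the two bracketings give
\[ \beta(nn',n'')\,t(jr'c)\,t(cj'r'')\,rcj''\quad\text{and}\quad\beta(n,n'n'')\,t(jr'c)\,t(j'r''c)\,rcj'', \]
and these are equal. In $B$, both bracketings of $\{j,n,r\}\{j',n',r'\}\{j'',n'',r''\}$ give
\[ -\beta(nn',n'')\,t(rj'c)\,t(r'j''c)\,jcr''. \]

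The ideal $I=J\oplus M$ of $A$ satisfies $I^4=0$ and $A/I=R$. Hence $A$ is local. Extend $t$ to $A$ by $t(M)=0$. Then $E$ and $M$ are orthogonal, and
\[ t([r,n,j][r',n',j'])=\beta(n,n')\,t(jr')\,t(j'r) \]
is a symmetric non-degenerate form on $M$. So $A$ is symmetric. The same arguments apply to $B$.
\end{pf}

\sub{3.2.2}{The case of a self-injective quotient}

Assume that $J=Rw=wR$ for some $w\in J$. By dimension, $J$ is then free on $w$ on each side. Hence there is an automorphism $\nu$ of $R$ with $wr=\nu(r)w$ for all $r\in R$.

\begin{stm}{Lemma}
In this situation $B(c,\beta)\simeq A(\nu(c),-\beta)$.
\end{stm}

\begin{pf}
Let $\Theta$ be the identity on $E$, and put $\Theta\{rw,n,r'\}=[r,n,wr']$. This is an isomorphism of $E$-bimodules. By (\ref{mB}), it sends the product $\{rw,n,r_1\}\{r_2w,n',r'\}$ to
\[ -\beta(n,n')\,t(r_1r_2w)\,rwr'+t(r_1r_2\nu(c)w)\,[r\nu(c),nn',\nu(c)wr']. \]
By (\ref{mA}) and the symmetry of $t$, this is the product $[r,n,wr_1][r_2,n',wr']$ in $A(\nu(c),-\beta)$.
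\end{pf}

\section{The proof of the main results}

The proof has two halves. In 4.1 we define an $A$-$E$-bimodule $X$ by a pushout and extend the right action from $E$ to $B$. In 4.2 we check that $X$ satisfies the criterion of 2.2. These steps apply to every exchange datum. In 4.3 we choose a particular datum, depending on $\lambda$, and in 4.4 we show that the resulting algebra determines $\lambda^3$.

\head{4.1}{From $A$ to $B$: the bimodule $X$}

\sub{4.1.1}{The pushout}

Consider the two homomorphisms of $A$-$E$-bimodules
\[ A\longleftarrow A\otimes N\otimes J\longrightarrow A\otimes N\otimes E. \]
The left one is $a\otimes n\otimes j\mapsto a[1,n,j]$ and the right one is the inclusion. Let $X$ be their pushout. Denote by $g\in X$ the image of $1\in A$, and by $\la n,e\ra\in X$ the image of $1\otimes n\otimes e$. As a left $A$-module, $X$ is generated by $g$ and the bilinear symbols $\la n,e\ra$, subject only to the relations
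\begin{equation}\label{rel}
\la n,j\ra=[1,n,j]\,g\qquad(n\in N,\ j\in J).
\end{equation}
The right action of $E$ is given by $ge=eg$ and $\la n,e\ra e'=\la n,ee'\ra$. The pushout gives an exact sequence
\[ 0\to A\to X\to A\otimes N\otimes R\to0 . \]
Hence $X$ is a free left $A$-module of rank $\rho=1+pd$. Note that
\begin{equation}\label{rank}
\rho^2=1+p\,(2d+pd^2)=1+p\dim A .
\end{equation}

\sub{4.1.2}{The action of $M'$}

For $j\in J$, $n\in N$ and $r\in E$, we define an endomorphism $\xi\mapsto\xi\{j,n,r\}$ of the left $A$-module $X$ by
\begin{align}
g\,\{j,n,r\}&=-j\la n,r\ra,\label{act1}\\
\la m,e\ra\{j,n,r\}&=-[1,m,ej]\la n,r\ra+t(ejc)\,c\la mn,cr\ra+\beta(m,n)\,t(ej)\,rg.\label{act2}
\end{align}

These formulas respect the relations (\ref{rel}). Indeed, let $e\in J$. Then $ej=0$, so the right side of (\ref{act2}) vanishes. The image of $[1,m,e]g$ is $-[1,m,ej]\la n,r\ra$, which vanishes too.

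Next, the endomorphism is zero when $r\in J$. In this case (\ref{rel}) turns the right side of (\ref{act1}) into $-j[1,n,r]g=0$. It turns the right side of (\ref{act2}) into
\[ \big(-[1,m,ej][1,n,r]+t(ejc)[c,mn,cr]+\beta(m,n)t(ej)r\big)\,g, \]
which is zero by (\ref{mA}).

We therefore have a bilinear map $X\times M'\to X$. It is immediate from the formulas that
\begin{equation}\label{bal}
(\xi e)b=\xi(eb),\qquad(\xi b)e=\xi(be)\qquad(\xi\in X,\ e\in E,\ b\in M').
\end{equation}

\sub{4.1.3}{$X$ is an $A$-$B$-bimodule}

It remains to prove that $(\xi b)b'=\xi(bb')$ for $b=\{j,n,r\}$ and $b'=\{j',n',r'\}$, where $r,r'\in E$. Put $h=rj'\in J$, so that
\[ bb'=-\beta(n,n')\,t(h)\,jr'+t(hc)\,\{jc,nn',cr'\}. \]
By left $A$-linearity and (\ref{bal}), it is enough to treat $\xi=g$ and $\xi=\la m,1\ra$.

\smallskip
\textit{Step 1: $\xi=g$.} As $jM=0$, formulas (\ref{act1}) and (\ref{act2}) give
\[ (gb)b'=-j\,(\la n,r\ra b')=-t(hc)\,jc\la nn',cr'\ra-\beta(n,n')\,t(h)\,jr'g=g(bb'). \]

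\textit{Step 2: $\xi=\la m,1\ra$.} We have
\[ \xi b=-[1,m,j]\la n,r\ra+t(jc)\,c\la mn,cr\ra+\beta(m,n)\,t(j)\,rg . \]
Since $mnn'=0$, the images of these three terms under $b'$ are, in order,
\begin{align*}
&[1,m,j][1,n,h]\la n',r'\ra-t(hc)\,[1,m,jc]\la nn',cr'\ra-\beta(n,n')\,t(h)\,[1,m,jr']\,g,\\
&-t(jc)\,[c,mn,ch]\la n',r'\ra+\beta(mn,n')\,t(jc)\,t(ch)\,cr'g,\\
&-\beta(m,n)\,t(j)\,h\la n',r'\ra .
\end{align*}
By (\ref{mA}), we have $[1,m,j][1,n,h]=\beta(m,n)t(j)h+t(jc)[c,mn,ch]$. So the three terms containing $\la n',r'\ra$ cancel. Using (\ref{rel}) and the invariance of $\beta$, what is left is
\[ -\beta(n,n')\,t(h)\,\la m,jr'\ra+t(hc)\big(-[1,m,jc]\la nn',cr'\ra+\beta(m,nn')\,t(jc)\,cr'g\big). \]
By (\ref{act2}), this is $\xi(bb')$.

\sub{4.1.4}{$X$ is a free right $B$-module}

Let $r_1,\dots,r_d\in E$ lift a basis of $R$, and let $n_1,\dots,n_p$ be a basis of $N$. Let $X_0$ be the right $B$-submodule generated by $g$ and the $pd$ elements $r_i\la n_l,1\ra$.

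By (\ref{act1}), $X_0$ contains $j\la n,e\ra$ for all $j\in J$. Hence it contains $r\la n,e\ra$ for all $r,e\in E$. It also contains $Eg=gE$ and the elements $[r,n,j]g=r\la n,j\ra$, so $Ag\subseteq X_0$. Finally, (\ref{act2}) gives
\begin{equation}\label{left}
[r,m,j]\la n,e\ra=-r\la m,1\ra\{j,n,e\}+t(jc)\,rc\la mn,ce\ra+\beta(m,n)\,t(j)\,reg,
\end{equation}
and the right side lies in $X_0$. Thus $X_0=X$. Since $\dim X=\rho\dim B$, the $\rho$ generators form a basis of $X$ over $B$.

\head{4.2}{The stable equivalence}

\sub{4.2.1}{The module $k\otimes_AX$}

Put $Y=X/(\rad A)X$, and keep the symbols $g$ and $\la n,r\ra$ for their classes. By 4.1.1 we have $Y=kg\oplus(N\otimes R)$ as a right $E$-module, where $E$ acts on $g$ through $\eps$. As $c\in\rad E$, the action of $M'$ is
\[ g\,\{j,n,r\}=0,\qquad\la m,e\ra\{j,n,r\}=\beta(m,n)\,t(ej)\,\eps(r)\,g . \]
The form $\beta$ and the pairing of $R$ with $J$ are non-degenerate. Therefore
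\begin{equation}\label{soc}
YM'=kg=\{\xi\in Y\mid \xi M'=0\}.
\end{equation}
Comparing the action with (\ref{mB}) and using $sc=0$, we see that
\[ \iota:Y\to B,\qquad g\mapsto-s,\quad\la n,r\ra\mapsto\{s,n,r\} \]
is a homomorphism of right $B$-modules.

Let $\psi\in\End_B(Y)$. By (\ref{soc}), $\psi(g)\in kg$. After subtracting a multiple of the identity, we may assume that $\psi(g)=0$. Then $\psi(Y)M'=0$, so $\psi(Y)\subseteq kg$ by (\ref{soc}) again. As $\psi$ is $E$-linear, there is $m\in N$ with
\[ \psi\la n,r\ra=\beta(m,n)\,\eps(r)\,g\qquad\text{for all }n\in N,\ r\in R. \]
Since $t(s)=1$ and $\la m,s\ra=0$ in $Y$, this says that $\psi(\xi)=\la m,1\ra\,\iota(\xi)$ for all $\xi\in Y$. So $\psi$ factors through $B$.

The module $Y$ is not projective, because $0<\rho<\dim B$. We conclude that $\dim\sEnd_B(Y)=1$.

\sub{4.2.2}{The module $X\otimes_Bk$}

Put $Y'=X/X\rad B$. By 4.1.4 and (\ref{act1}), we have $Y'=kg\oplus(R\otimes N)$ as a left $E$-module, where $e\otimes n$ is the class of $e\la n,1\ra$. By (\ref{rel}) and (\ref{left}), the action of $M$ is
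\[ [r,m,j]\,g=0,\qquad[r,m,j]\,(e\otimes n)=\beta(m,n)\,t(je)\,\eps(r)\,g . \]
Hence $MY'=kg=\{\xi\in Y'\mid M\xi=0\}$. By (\ref{mA}), there is a homomorphism of left $A$-modules
\[ \iota':Y'\to A,\qquad g\mapsto s,\quad r\otimes n\mapsto[r,n,s]. \]
As in 4.2.1, an endomorphism of $Y'$ differs by a scalar from a map $\xi\mapsto\iota'(\xi)(1\otimes m)$ with $m\in N$, and such a map factors through $A$. Again $Y'$ is not projective, so $\dim\sEnd_A(Y')=1$.

\sub{4.2.3}{The conclusion}

By Proposition 3.2.1, 4.1, (\ref{rank}), 4.2.1 and 4.2.2, all the hypotheses of Lemma 2.2 hold. This proves the following result.

\begin{stm}{Theorem}
For every exchange datum, the algebras $A$ and $B$ are stably equivalent of Morita type.
\end{stm}

\head{4.3}{The algebras $A_\lambda$}

\sub{4.3.1}{The algebra $E$}

Fix $q\in k\setminus\{0,1,-1\}$ and let
\[ R=k\la x,y\ra/(x^2,\ y^2,\ yx-qxy). \]
This algebra has the basis $1,x,y,xy$, and $\rr^3=0$. Let $\eps,x^*,y^*,w$ be the dual basis of $DR$. Put
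\[ \alpha(r,r')=x^*(r)\,x^*(r')\,x^*+y^*(r)\,y^*(r')\,y^*\in DR . \]
For $\zeta=x^*$ and $\zeta=y^*$ we have
\[ \zeta(rr')=\eps(r)\zeta(r')+\zeta(r)\eps(r'),\qquad r\zeta=\zeta r=\eps(r)\zeta+\zeta(r)\eps . \]
Substituting these identities, we obtain
\[ r\alpha(r',r'')-\alpha(rr',r'')+\alpha(r,r'r'')-\alpha(r,r')r''=0 . \]
Hence $E=R\oplus DR$ is an associative algebra with the product
\[ (r,\varphi)(r',\varphi')=(rr',\ r\varphi'+\varphi r'+\alpha(r,r')). \]
Put $t(r,\varphi)=\varphi(1)$. Its value on the above product is $\varphi'(r)+\varphi(r')$. So $E$ is a local symmetric algebra, $J=DR$ is a Lagrangian ideal, and $s=(0,\eps)$.

We have $wx=y^*$, $xw=qy^*$, $wy=qx^*$ and $yw=x^*$. It follows that $J=Rw=wR$, and that the automorphism of 3.2.2 is given by
\[ \nu(x)=q^{-1}x,\qquad\nu(y)=qy . \]

\sub{4.3.2}{Cubes in $E$}

\begin{stm}{Lemma}
Let $e=(r,\varphi)\in E$, where $r\equiv ax$ or $r\equiv ay$ modulo $\rr^2$, for some $a\in k$. Then $e^3=a^3s$.
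\end{stm}

\begin{pf}
Suppose that $r\equiv ax$. Then $rRr=0$, so $r^2=0$ and $r\varphi r=0$. Hence $e^2=(0,r\varphi+\varphi r+a^2x^*)$ and $e^3=(0,a^2x^*r)=a^3s$. The other case is the same.
\end{pf}

\sub{4.3.3}{The definition of $A_\lambda$}

Let $N=kv\oplus ku$, where $v^2=u$ and the other products of basis elements are zero. Let $\beta(v,u)=\beta(u,v)=1$ and $\beta(v,v)=\beta(u,u)=0$. Together with $E$, $J$ and any $c\in\rad E$, this is an exchange datum. For $\lambda\in k^\times$ put
\[ c_\lambda=x+\lambda y,\qquad A_\lambda=A(c_\lambda,\beta). \]
By Proposition 3.2.1, $A_\lambda$ is a local symmetric algebra of dimension $2\cdot4+2\cdot4^2=40$.

For every $c\in\rr$ and $\gamma\in k^\times$ we have
\begin{equation}\label{scale}
A(c,-\beta)\simeq A(c,\beta)\simeq A(\gamma c,\beta).
\end{equation}
The first isomorphism comes from the automorphism $v\mapsto-v$, $u\mapsto u$ of $N$. For the second, replacing $c$ by $\gamma c$ in (\ref{mA}) has the same effect as replacing the relation $v^2=u$ by $v^2=\gamma^3u$. The basis $\gamma^{-1}v$, $\gamma u$ restores the original relation and does not change the matrix of $\beta$.

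\head{4.4}{Isomorphisms between the algebras $A_\lambda$}

Let $f:A_\lambda\to A_\mu$ be an isomorphism. We show that $\lambda^3=\mu^3$. The letters $E$, $J$, $M$ and $I=J\oplus M$ are used for the corresponding subspaces of both algebras.

\sub{4.4.1}{$f$ preserves $I$ and $J$}

Let $V=\{[1,n,w]\mid n\in N\}$. Since $t(w)=t(wx)=t(wy)=0$, formula (\ref{mA}) gives $V^2=0$. The space $V$ generates the bimodule $M$. Moreover $J\subseteq M^2$, because
\[ [r,v,j][r',u,j']=t(jr')\,rj'. \]
So $V$ generates the ideal $I$.

Put $K=J\oplus M\rr$. Since $\rr J=J\rr$, we have $M^2\subseteq K$. Thus $K$ is an ideal, and it is contained in the square of the radical. In both algebras the quotient by $K$ is $R\oplus(R\otimes N)$, with the product
\[ (r,m)(r',m')=(rr',\ rm'+\eps(r')m). \]
It follows that $\rad/\rad^2=\rr/\rr^2\oplus N$, and that $V$ maps isomorphically onto the summand $N$. Let $\kappa:\rad A_\mu\to N$ be the projection onto this summand.

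Suppose that $z\in\rad A_\mu$ satisfies $z^2=0$ and $\kappa(z)\ne0$. Let $(r,m)$ be its class modulo $K$. Then $rm=0$, and one coordinate of $m$ in the free left module $R\otimes N$ is a unit. Hence $r=0$, that is, $z\in I$.

The space $f(V)$ is two-dimensional, has zero multiplication and meets $\rad^2A_\mu$ in zero. If $\kappa$ vanished on it, then $f(V)$ would map onto $\rr/\rr^2$. This would force $\rr^2=0$, which is false. Therefore $f(V)$ is spanned by elements $z$ with $\kappa(z)\neq0$, and so $f(V)\subseteq I$. Hence $f(I)\subseteq I$, and equality holds by dimension.

We have $JI=0$ and $\dim J=\dim R$. By 2.1.1, $J$ is the annihilator of $I$. Thus $f(J)=J$.

\sub{4.4.2}{The induced automorphism of $R$}

By 4.4.1, $f$ induces an automorphism $\theta$ of $R=A_\lambda/I=A_\mu/I$. For scalars $a_1,a_2$ we have $(a_1x+a_2y)^2=a_1a_2(1+q)xy$. As $q\ne-1$, the map $\theta$ permutes the lines $kx$ and $ky$ of $\rr/\rr^2$. If it interchanged them, the relation $yx=qxy$ would give $q^2=1$. So there are $a,b\in k^\times$ with
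\[ \theta(x)\equiv ax,\qquad\theta(y)\equiv by\pmod{\rr^2}. \]

In $A_\lambda$ we have $I^2=J\oplus(Rc_\lambda\otimes u\otimes c_\lambda J)$. The ideal $\{z\in A_\lambda\mid zI^2\subseteq J\}$ contains $I$, and its image in $R$ is
\[ \{r\in R\mid rRc_\lambda=0\}=k(qx-\lambda y)\oplus\rr^2 . \]
The automorphism $\theta$ sends this space to the corresponding space for $\mu$. Hence $qax-\lambda by$ is a multiple of $qx-\mu y$, which means that
\begin{equation}\label{ab}
a\mu=b\lambda .
\end{equation}

\sub{4.4.3}{The equality $a^3=b^3$}

We first arrange that $f(E)=E$. Write
\[ \Lambda=A_\mu/J=R\oplus M_v\oplus M_u,\qquad M_v=R\otimes v\otimes J,\quad M_u=R\otimes u\otimes J. \]
In $\Lambda$ we have $M^2\subseteq M_u$ and $MM_u=M_uM=0$. Both $M_v$ and $M_u$ are free $R$-bimodules, because $J=wR$. The algebra $R$ is Frobenius, and therefore so is $R\otimes R^{\rm op}$. So $M_v$ and $M_u$ are injective bimodules, and every derivation from $R$ to one of them is inner.

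The restriction of $f$ to $E$ induces an algebra homomorphism $\bar f:R\to\Lambda$. The map $\sigma(r)=\bar f(\theta^{-1}(r))$ is a section of the projection $\Lambda\to R$. Its $M_v$-component is a derivation, say $r\mapsto rm-mr$ with $m\in M_v$. Then
\[ (1+m)\,\sigma(r)\,(1+m)^{-1}\equiv r\pmod{M_u}. \]
The $M_u$-component of this new section is again a derivation, and conjugation by an element of $1+M_u$ removes it. Thus $\sigma$ is conjugate to the inclusion $R\subseteq\Lambda$ by an element of $1+M$.

Lift this element to $1+I\subseteq A_\mu$ and compose $f$ with the corresponding inner automorphism. This does not change $\theta$, and we now have $f(E)=E$.

By Lemma 4.3.2, $(x,0)^3=s=(y,0)^3$. Applying $f$ and using the lemma again, we get $a^3s=f(s)=b^3s$. So $a^3=b^3$, and (\ref{ab}) gives $\lambda^3=\mu^3$.

\head{4.5}{End of the proof of the main theorem}

By Theorem 4.2.3, $A_\lambda$ is stably equivalent of Morita type to $B(c_\lambda,\beta)$. Since $\nu(c_\lambda)=q^{-1}c_{q^2\lambda}$, Lemma 3.2.2 and (\ref{scale}) give
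\[ B(c_\lambda,\beta)\simeq A(q^{-1}c_{q^2\lambda},-\beta)\simeq A_{q^2\lambda}. \]
This proves (1). If $A_\lambda$ and $A_\mu$ are derived equivalent, then they are isomorphic by Lemma 2.1.2, and $\lambda^3=\mu^3$ by 4.4. This proves (2). If $q$ is not a root of unity, the elements $q^{6i}$ are pairwise distinct, and the last assertion follows. \hfill$\Box$

\head{4.6}{Proof of the proposition stated in the introduction}

Let $R=k\la x,y\ra/(x^\ell,\ yx,\ y^2)$. It has the basis $x^i$, $x^iy$ with $0\le i<\ell$. Take $E=R\ltimes DR$, $J=DR$ and $c=0$. Let $N=k$ have the zero product and the form $\beta(1,1)=1$. By Proposition 3.2.1 and Theorem 4.2.3, the resulting algebras $A$ and $B$ are local, symmetric and stably equivalent of Morita type.

Here $M^2=J$, so $\rad^2A=\rr^2\oplus J\oplus(\rr M+M\rr)$, and similarly for $B$. Therefore
\[ \rad A/\rad^2A\simeq\rr/\rr^2\oplus J/J\rr,\qquad\rad B/\rad^2B\simeq\rr/\rr^2\oplus J/\rr J . \]
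The space $J/J\rr$ is dual to $\{r\in R\mid\rr r=0\}$, which has the basis $x^{\ell-1}$, $x^{\ell-1}y$. The space $J/\rr J$ is dual to $\{r\in R\mid r\rr=0\}$, which has the basis $y,xy,\dots,x^{\ell-1}y$. As $\dim\rr/\rr^2=2$, the algebra $A$ has $4$ generators and $B$ has $\ell+2$. \hfill$\Box$

\section{Examples}

\head{5.1}{Trivial extensions}

Let $R$ be a local algebra, $E=R\ltimes DR$, $J=DR$ and $c=0$. Let $N=kv\oplus ku$ have the zero product and the form $\beta$ of 4.3.3. Then $A$ is the direct sum of the subalgebra $R\oplus(R\otimes v\otimes J)$ and the Lagrangian ideal $J\oplus(R\otimes u\otimes J)$. The algebra $B$ decomposes in the same way. So $A$ and $B$ are the trivial extensions of the local algebras
\[ R\ltimes(R\otimes DR)\qquad\text{and}\qquad R\ltimes(DR\otimes R). \]
In this case Theorem 4.2.3 is a stable equivalence between trivial extensions, as in the setting of \cite{Wk,We}.

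\head{5.2}{The dihedral group of order $8$}

Let $k$ have characteristic $2$. Take $R=k[x]/(x^2)$, $E=k[x,w]/(x^2,w^2)$, $J=(w)$ and $c=0$, and let $t$ be the coefficient of $xw$. Let $N$ and $\beta$ be as in 4.6. The element $z=[1,1,w]$ satisfies $z^2=0$ and $zxz=w$. Hence
\[ A\simeq k\la x,z\ra/(x^2,\ z^2,\ (xz)^2-(zx)^2), \]
which is the group algebra of the dihedral group of order $8$. By Lemma 3.2.2 we have $B\simeq A$. So $X$ gives a stable self-equivalence which sends the trivial module to a module of dimension $3$. Self-equivalences of this kind are studied in \cite{Du}.

\head{5.3}{The role of the cocycle}

Suppose that we replace $\alpha$ by $0$ in 4.3.1. Then the automorphism $x\mapsto x$, $y\mapsto\lambda y$ of $R$ extends to an automorphism of $R\ltimes DR$ preserving $t$. Hence all the algebras $A(c_\lambda,\beta)$ become isomorphic, and Theorem 4.2.3 yields only self-equivalences. With the cocycle $\alpha$, the relation $(x,0)^3=(y,0)^3\neq0$ prevents $x$ and $y$ from being rescaled independently. The bimodule $X$ still exists, because its construction uses no splitting of $E\to R$.

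\end{document}
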